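\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Gor}{\operatorname{Gor}}
\newcommand{\Ann}{\operatorname{Ann}}

\title{The incidence problem for Hilbert function strata\\ of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
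The incidence problem asks when one Hilbert function stratum of $\Hilb^n(\PP^2)$ is contained in the closure of another. We prove that this problem is NP-hard, even when the two Hilbert functions are given by the full lists of their values. Hence, unless $\mathrm{P}=\mathrm{NP}$, no numerical criterion that can be checked in polynomial time solves it. We also give an exact combinatorial criterion whenever the larger stratum consists generically of general points on general curves, with no hypothesis on the smaller one. For points on lines the criterion is the refinement order on partitions. As a corollary, the incidence problem for the varieties $\Gor(T)$ of ternary forms is NP-hard as well.
\end{abstract}

\noindent\textbf{Keywords.} Hilbert scheme, Hilbert function strata, incidence problem, uniform position, NP-hardness.

\section*{Introduction}

The Hilbert function of a finite subscheme $Z\subset\PP^2$ records, for every $t$, how many conditions $Z$ imposes on curves of degree $t$. Fixing it cuts the Hilbert scheme $\Hilb^n(\PP^2)$ into locally closed strata $H_\lambda$, indexed by the partitions $\lambda$ of $n$ into distinct parts. Each stratum by itself is well understood. Gotzmann \cite{Go88} proved that it is smooth and irreducible, Davis \cite{Da} explained when its members split along a curve, and Gruson and Peskine \cite{GP} determined when they include plane sections of smooth space curves.

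Much less is known about how the strata fit together. The closure of a stratum need not be a union of strata, and the \emph{incidence problem} asks for necessary and sufficient conditions for
\[
H_\lambda\subset\overline{H_\mu}.
\]
It goes back to the work of Brun and Hirschowitz \cite{BH}, Coppo \cite{Co}, Coppo and Walter \cite{CW}, and Hirschowitz, Rahavandrainy and Walter \cite{HRW}; see the introduction of \cite{DV}. Semicontinuity forces an inequality between the two Hilbert functions. Guerimand \cite{Gu} added a comparison of dimensions and a comparison of the cohomology of $\mathcal I_Z\otimes T_{\PP^2}$. Under a technical hypothesis he proved that these conditions suffice when no third Hilbert function lies between the two given ones. De Naeghel and Van den Bergh \cite{DV} removed the technical hypothesis. For arbitrary pairs the three conditions do not suffice \cite[Exemple A.2.1]{Gu}, and the problem has remained open.

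These conditions can all be tested in time polynomial in $n$. Our first result says that, unless $\mathrm P=\mathrm{NP}$, no further conditions of this kind can complete the list.

\begin{maintheorem}\label{thmA}
It is NP-hard to decide, given the values in degrees $0,\dots,n$ of two Hilbert functions $h_\lambda$ and $h_\mu$ of $n$ points in $\PP^2$, whether $H_\lambda\subset\overline{H_\mu}$.
\end{maintheorem}

We deduce this from an exact criterion, which does not require the two Hilbert functions to be close. To state it, cut a partition into \emph{blocks} wherever two consecutive parts differ by at least $3$. Call the partition \emph{free} if, in each block, the largest part minus the smallest part is at most the number of parts of the block. We will see that a general member of a free stratum is a union of sets of general points on general curves, one curve for each block.

Let $\lambda^1,\dots,\lambda^r$ be the blocks of $\lambda$. For $T\subset\{1,\dots,r\}$ let $\lambda^T$ be the partition formed by the blocks $\lambda^k$ with $k\in T$. For a vector $a=(a_1,\dots,a_r)$ of integers with $0\le a_k\le|\lambda^k|$ put
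\begin{equation}\label{hla}
h_{\lambda,a}(t):=\min_{T\subset\{1,\dots,r\}}\Big(h_{\lambda^T}(t)+\sum_{k\notin T}a_k\Big).
\end{equation}
If $\mu$ has blocks $\mu^1,\dots,\mu^s$, a \emph{distribution} is an $s\times r$ matrix of nonnegative integers with row sums $|\mu^j|$ and column sums $|\lambda^k|$. We denote its rows by $a^1,\dots,a^s$.

\begin{maintheorem}\label{thmB}
Let $\lambda$ and $\mu$ be partitions of $n$ into distinct parts.
\begin{itemize}
\item[(1)] If $H_\lambda\subset\overline{H_\mu}$, there is a distribution such that $h_{\lambda,a^j}(t)\le h_{\mu^j}(t)$ for all $j$ and $t$.
\item[(2)] Suppose that $\mu$ is free, and let $e_j$ be the number of parts of $\mu^j$. Then $H_\lambda\subset\overline{H_\mu}$ if and only if there is a distribution such that
\[
h_{\lambda,a^j}(e_j)<\binom{e_j+2}{2}\qquad\text{for all } j.
\]
\end{itemize}
\end{maintheorem}

The search for a distribution cannot in general be shortened, since the incidence problem for free $\mu$ turns out to be NP-complete. For $\mu$ that is not free we obtain only the necessary condition (1), and we do not know whether the unrestricted problem belongs to NP.

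The idea of the proof is to order the points. On ordered configurations a stratum is, up to closure and permutations, a product of irreducible varieties, one for each block. A specialization can then regroup the points of a reduced configuration, but it cannot do anything else.

In Section 1 we fix the notation and state the classical results that we use. In Section 2 we describe the product structure and compute the Hilbert function of every subset of a general member of a stratum. In Section 3 we determine the reduced members of $\overline{H_\mu}$ for free $\mu$ and prove Theorem \ref{thmB}. In Section 4 we prove Theorem \ref{thmA} and transfer it to ternary forms.

\section{Basic facts on the strata}

In this section we index the strata by partitions and restate three known theorems in this language. We work over $\CC$ and put $S=\CC[x,y,z]$. A finite subscheme $Z\subset\PP^2$ has saturated ideal $I_Z$ and Hilbert function $h_Z(t)=\dim(S/I_Z)_t$. We write $u_+=\max(u,0)$.

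\begin{definition}
A partition $\lambda=(\lambda_1>\dots>\lambda_d>0)$ with distinct parts is called \emph{strict}. If its size $|\lambda|$ is $n$, we set
\[
h_\lambda(t):=\sum_{i=1}^d\min\big(\lambda_i,\,(t-i+2)_+\big),\qquad
H_\lambda:=\{Z\in\Hilb^n(\PP^2)\mid h_Z=h_\lambda\}.
\]
For the empty partition $h_\lambda=0$. We denote by $H_\lambda^\circ$ the open subset of reduced members of $H_\lambda$.
\end{definition}

The first difference $h_\lambda(t)-h_\lambda(t-1)$ counts the boxes in column $t$ of the diagram whose $i$-th row has $\lambda_i$ boxes and starts in column $i-1$. This is the usual Castelnuovo diagram.

\begin{theorem}[\cite{Go88}; see also {\cite[\S1]{DV}}]\label{gotzmann}
The Hilbert functions of subschemes of length $n$ of $\PP^2$ are exactly the $h_\lambda$ with $\lambda$ a strict partition of $n$. Each $H_\lambda$ is a smooth, irreducible, locally closed subvariety of $\Hilb^n(\PP^2)$.
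\end{theorem}

\begin{observation}\label{obs}
If $F$ is a nonzero form of degree $c$, then
\[
\dim(S/F)_t=\kappa_c(t):=\sum_{i=1}^c(t-i+2)_+ .
\]
A strict partition $\nu$ with $c$ parts has $h_\nu(c)\le\kappa_c(c)=\binom{c+2}{2}-1$. Hence every member of $H_\nu$, and by semicontinuity every member of $\overline{H_\nu}$, lies on a curve of degree $c$. Moreover $h_\nu(t)=|\nu|$ for $t\geq\nu_1-1$.
\end{observation}

\begin{definition}
The \emph{blocks} of a strict partition $\lambda$ are the partitions $\lambda^1,\dots,\lambda^r$ obtained by cutting it between $\lambda_i$ and $\lambda_{i+1}$ whenever $\lambda_i-\lambda_{i+1}\ge3$. We call $\lambda$ \emph{connected} if it has one block. We call $\lambda$ \emph{free} if each block $\nu=(\nu_1>\dots>\nu_e)$ satisfies $\nu_1-\nu_e\le e$.
\end{definition}

\begin{example}
The partition $(14,13,11,7,5,3)$ has blocks $(14,13,11)$ and $(7,5,3)$. The first is free, and is the partition of $38$ general points on a smooth cubic. The second is not free, and is the partition of a complete intersection of a cubic and a quintic. Every strict partition with at most two parts is free.
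\end{example}

\begin{theorem}[Davis \cite{Da}]\label{davis}
Let $Z\in H_\lambda^\circ$, and suppose that $\lambda_c-\lambda_{c+1}\ge3$ for some $1\le c<d$. Then $Z=Z'\sqcup Z''$ with $Z'\in H_{(\lambda_1,\dots,\lambda_c)}$ and $Z''\in H_{(\lambda_{c+1},\dots,\lambda_d)}$.
\end{theorem}

In the usual formulation, the first difference of $h_Z$ takes the value $c$ in the two consecutive degrees $\lambda_{c+1}+c$ and $\lambda_{c+1}+c+1$. The forms of these degrees in $I_Z$ then have a greatest common divisor of degree $c$, and $Z'$ is the part of $Z$ on that curve.

\begin{theorem}\label{upp}
\begin{itemize}
\item[(1)] \textup{(Gruson--Peskine \cite{GP}, Maggioni--Ragusa \cite{MR})} If $\lambda$ is connected, there is a smooth irreducible curve in $\PP^3$ whose general plane section has Hilbert function $h_\lambda$.
\item[(2)] \textup{(Harris; see \cite[Chapter III, \S1]{ACGH})} The monodromy group of the general plane section of an irreducible nondegenerate curve in $\PP^3$ is the full symmetric group.
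\end{itemize}
\end{theorem}

Connectedness of $\lambda$ is what is called connectedness of the numerical character in \cite{GP}, and decreasing type in \cite{MR}.

\section{Subsets of a general configuration}

In this section we show that a general member of $H_\lambda$ is a union of independently chosen members of the strata of its blocks. We then prove that \eqref{hla} is the Hilbert function of a subset having $a_k$ points in the $k$-th block.

\subsection{Gluing}

The first lemma is a standard application of residuation with respect to a curve. The cut in it is arbitrary, and need not fall between two blocks.

\begin{lemma}\label{glue}
Cut a strict partition $\lambda$ into $\lambda'=(\lambda_1,\dots,\lambda_c)$ and $\lambda''=(\lambda_{c+1},\dots,\lambda_d)$. Let $Z'\in H^\circ_{\lambda'}$ and $Z''\in H^\circ_{\lambda''}$. Suppose that a form $F$ of degree $c$ vanishes on $Z'$ and at no point of $Z''$. Then $Z=Z'\cup Z''$ belongs to $H_\lambda$.
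\end{lemma}

\begin{proof}
Since $I_Z:F=I_{Z''}$, there is an exact sequence
\[
0\to(S/I_{Z''})(-c)\to S/I_Z\to S/(I_Z+(F))\to0 .
\]
We claim that the inclusion $I_Z+(F)\subset I_{Z'}$ is an equality in every degree $t$.

Suppose that $t-c\ge\lambda_{c+1}-1$. Then $Z''$ imposes independent conditions in degree $t-c$. Given $G\in(I_{Z'})_t$, we can therefore find $G'\in S_{t-c}$ such that $G-FG'$ vanishes on $Z''$. Thus $G\in I_Z+(F)$.

Suppose instead that $t-c\le\lambda_{c+1}-2$. For $i\le c$ we have $\lambda_i+i\ge\lambda_c+c\ge t+2$. Hence $h_{\lambda'}(t)=\kappa_c(t)$, which gives $(I_{Z'})_t=(F)_t$.

This proves the claim, and so $h_Z(t)=h_{\lambda'}(t)+h_{\lambda''}(t-c)=h_\lambda(t)$.
\end{proof}

\begin{observation}
Take $d$ distinct lines, and choose $\lambda_i$ points on the $i$-th line, away from the other lines. By repeated use of Lemma \ref{glue} their union lies in $H_\lambda$. Hence $H^\circ_\lambda$ is nonempty, and therefore dense in $H_\lambda$.
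\end{observation}

\subsection{Ordered configurations}

Let $\Conf_n\subset(\PP^2)^n$ be the set of ordered $n$-tuples of distinct points. Forgetting the order gives a finite \'etale Galois cover $\pi$, with group $\mathfrak S_n$, of the reduced locus of $\Hilb^n(\PP^2)$.

\begin{definition}
For a strict partition $\lambda$ of $n$ with blocks $\lambda^1,\dots,\lambda^r$, put
\[
C_\lambda:=\pi^{-1}(H_\lambda^\circ),\qquad
P_\lambda:=C_{\lambda^1}\times\dots\times C_{\lambda^r}\subset(\PP^2)^n .
\]
We write a point of $P_\lambda$ as $(Z_1,\dots,Z_r)$, and we put $Z_T=\bigcup_{k\in T}Z_k$.
\end{definition}

\begin{lemma}\label{irred}
If $\nu$ is connected, then $C_\nu$ is irreducible. Consequently $P_\lambda$ is irreducible for every $\lambda$.
\end{lemma}

\begin{proof}
If $\nu$ has one part, $C_\nu$ is the variety of tuples of distinct collinear points, and the statement is clear. Assume that $\nu$ has at least two parts, and let $m=|\nu|$. By Theorem \ref{gotzmann}, $C_\nu$ is smooth and $\mathfrak S_m$ permutes its connected components transitively. It suffices to find a nonempty irreducible $\mathfrak S_m$-stable subset.

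Let $X\subset\PP^3$ be a curve as in Theorem \ref{upp}(1). It is nondegenerate, because its general plane section is not collinear. Consider the triples formed by a plane $\Pi$ transverse to $X$ with $h_{X\cap\Pi}=h_\nu$, an ordering of $X\cap\Pi$, and a linear isomorphism $\Pi\cong\PP^2$. By Theorem \ref{upp}(2) the first two data vary in an irreducible variety. The third datum gives a $\mathrm{PGL}_3$-torsor over it, which is again irreducible. Its image in $C_\nu$ is the required subset.
\end{proof}

\begin{proposition}\label{product}
Let $\lambda$ be a strict partition with $r$ blocks.
\begin{itemize}
\item[(1)] For a general point of $P_\lambda$ the sets $Z_k$ are pairwise disjoint, and $Z_T\in H_{\lambda^T}$ for every nonempty $T\subset\{1,\dots,r\}$.
\item[(2)] For every nonempty open subset $U\subset P_\lambda\cap\Conf_n$ we have $\overline{\pi(U)}=\overline{H_\lambda}$.
\end{itemize}
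\end{proposition}

\begin{proof}
(1) The group $\mathrm{PGL}_3^{\,r}$ acts on $P_\lambda$, and general translates of the $Z_k$ are disjoint. Fix $T$. The condition on $Z_T$ is locally closed, so it is enough to check it on a general translate $(g_1Z_1,\dots,g_rZ_r)$ of an arbitrary point.

We use induction on $|T|$, the case $|T|=1$ being trivial. Let $k=\min T$ and let $c$ be the number of parts of $\lambda^k$. By Observation \ref{obs}, $Z_k$ lies on a curve $D$ of degree $c$. By induction the union $Z''$ of the $g_lZ_l$ with $l\in T\setminus\{k\}$ lies in $H_{\lambda^{T\setminus\{k\}}}$. For general $g_k$ the curve $g_kD$ misses $Z''$, and Lemma \ref{glue} applies.

(2) Since $P_\lambda$ is irreducible, $\overline{\pi(U)}$ does not depend on $U$. By (1) it is contained in $\overline{H_\lambda}$. Conversely, Theorem \ref{davis}, applied at each cut, gives $H^\circ_\lambda\subset\pi(P_\lambda\cap\Conf_n)$, and $H_\lambda^\circ$ is dense in $H_\lambda$.
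\end{proof}

\subsection{The Hilbert function of a subset}

The next proposition extends the uniform position property from connected partitions to all partitions. The combinatorial step in its proof is the one behind the rank formula for multisymmetric matroids; compare \cite{CHLSW}.

\begin{proposition}\label{subsets}
There is a nonempty open subset $U_\lambda\subset P_\lambda\cap\Conf_n$ with the following property. If $(Z_1,\dots,Z_r)\in U_\lambda$, $Y\subset Z_1\cup\dots\cup Z_r$ and $a_k=|Y\cap Z_k|$, then $h_Y=h_{\lambda,a}$.
\end{proposition}

\begin{proof}
For each set of indices in $\{1,\dots,n\}$ and each degree $t$, the number of conditions imposed by the corresponding points is lower semicontinuous on $P_\lambda\cap\Conf_n$. Only the degrees $t<n$ matter. Let $U_\lambda$ be the open subset on which all these numbers take their maximal values. It is nonempty because $P_\lambda$ is irreducible.

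The group $\prod_k\mathfrak S_{|\lambda^k|}$ acts on $P_\lambda$, so the maximal values are invariant under it. Thus, at a point of $U_\lambda$, the function $h_Y$ depends only on the numbers $|Y\cap Z_k|$. By Proposition \ref{product}(1) we also have $h_{Z_T}=h_{\lambda^T}$ there.

Fix $t\geq 0$, and regard each point as an evaluation functional on $S_t$, defined up to a scalar. Then $h_Y(t)$ is the dimension of the span of $Y$. For every $T$ we have $Y\subset Z_T\cup(Y\setminus Z_T)$, and hence $h_Y(t)\le h_{\lambda,a}(t)$.

For the opposite inequality, call a minimal linearly dependent set of points a circuit. Let $Y_0$ be the union of the circuits contained in $Y$. No linear relation among the points of $Y$ involves a point outside $Y_0$, so
\[
h_Y(t)=h_{Y_0}(t)+|Y\setminus Y_0| .
\]
Let $T$ be the set of those $k$ for which $Y_0$ meets $Z_k$. Take $k\in T$, a point $p\in Y_0\cap Z_k$, and a circuit $\Gamma\subset Y$ containing $p$. Let $q\in Z_k\setminus Y_0$. Exchanging $p$ and $q$ preserves all ranks, so $(\Gamma\setminus\{p\})\cup\{q\}$ is a circuit. It follows that $q$ lies in the span of $Y_0$. It also follows that $q\notin Y$, since otherwise $q$ would belong to $Y_0$.

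We conclude that $Y_0=Y\cap Z_T$ and that $Y_0$ has the same span as $Z_T$. Therefore $h_Y(t)=h_{\lambda^T}(t)+\sum_{k\notin T}a_k$.
\end{proof}

\section{The incidence criterion}

We now describe the reduced members of $\overline{H_\mu}$, first in terms of the blocks of $\mu$ and then explicitly for a free block. Together with Proposition \ref{subsets} this gives Theorem \ref{thmB}.

\begin{proposition}\label{closure}
Let $\mu$ be a strict partition of $n$ with blocks $\mu^1,\dots,\mu^s$. A set $Z$ of $n$ distinct points belongs to $\overline{H_\mu}$ if and only if $Z=Y_1\sqcup\dots\sqcup Y_s$ with $Y_j\in\overline{H_{\mu^j}}$ for all $j$.
\end{proposition}

\begin{proof}
The map $\pi$ is finite onto the reduced locus, hence closed. By Proposition \ref{product}(2), the reduced part of $\overline{H_\mu}$ is therefore $\pi(\overline{P_\mu}\cap\Conf_n)$. Now $\overline{P_\mu}=\prod_j\overline{C_{\mu^j}}$. Since the maps forgetting the order are also open, a tuple of distinct points lies in $\overline{C_{\mu^j}}$ exactly when its underlying set lies in $\overline{H_{\mu^j}}$.
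\end{proof}

\begin{lemma}\label{free}
Let $\nu$ be a strict partition of $m$ with $e$ parts and $\nu_1-\nu_e\le e$. A set of $m$ distinct points belongs to $\overline{H_\nu}$ if and only if it lies on a curve of degree $e$, possibly reducible or nonreduced.
\end{lemma}

\begin{proof}
The condition is necessary by Observation \ref{obs}.

For the converse, we first compute $h_\nu$. The numbers $\nu_i+i-1$ are weakly decreasing, and by hypothesis they all lie in $\{b,b+1\}$ for some $b$. If $t\le b-1$, then $\nu_i\ge t-i+2$ for all $i$, so $h_\nu(t)=\kappa_e(t)\le m$. If $t\ge b$, then $\nu_i\le t-i+2$ for all $i$, so $h_\nu(t)=m\le\kappa_e(t)$. Thus $h_\nu=\min(m,\kappa_e)$. This is the Hilbert function of $m$ general points on an irreducible curve of degree $e$.

Consider
\[
\mathcal X=\{(F,p_1,\dots,p_m)\mid F(p_i)=0\text{ for all }i\}\subset\PP(S_e)\times(\PP^2)^m .
\]
It is a fibre power of the universal curve, so it is flat over $\PP(S_e)$. Hence the part of $\mathcal X$ lying over the smooth curves is dense. That part is irreducible, so $\mathcal X$ is irreducible. The general point of $\mathcal X$ gives a member of $H_\nu$. Therefore every point of $\mathcal X$ with distinct $p_i$ gives a member of $\overline{H_\nu}$.
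\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmB}}]
Suppose that $H_\lambda\subset\overline{H_\mu}$. Choose $(Z_1,\dots,Z_r)\in U_\lambda$ and let $Z$ be the union of the $Z_k$. Then $Z\in H_\lambda$, so Proposition \ref{closure} gives $Z=\bigsqcup_jY_j$ with $Y_j\in\overline{H_{\mu^j}}$. The numbers $a^j_k=|Y_j\cap Z_k|$ form a distribution. By Proposition \ref{subsets} and semicontinuity,
\[
h_{\lambda,a^j}=h_{Y_j}\le h_{\mu^j}.
\]
This proves (1). Since $h_{\mu^j}(e_j)<\binom{e_j+2}{2}$, it also proves that the condition in (2) is necessary.

Now let $\mu$ be free, and take a distribution as in (2). Given any $(Z_1,\dots,Z_r)\in U_\lambda$, split the union $Z$ of the $Z_k$ into sets $Y_j$ with $|Y_j\cap Z_k|=a^j_k$. By Proposition \ref{subsets} we have $h_{Y_j}(e_j)<\dim S_{e_j}$, so $Y_j$ lies on a curve of degree $e_j$. Lemma \ref{free} gives $Y_j\in\overline{H_{\mu^j}}$, and Proposition \ref{closure} gives $Z\in\overline{H_\mu}$. Thus $\pi(U_\lambda)\subset\overline{H_\mu}$. By Proposition \ref{product}(2) we obtain $H_\lambda\subset\overline{H_\mu}$.
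\end{proof}

\begin{definition}
A strict partition is \emph{separated} if its consecutive parts differ by at least $3$. We say that $\mu$ \emph{refines} $\lambda$ if the parts of $\mu$ can be divided into groups whose sums are the parts of $\lambda$.
\end{definition}

\begin{corollary}\label{lines}
Let $\mu$ be separated, with all parts at least $3$, and let $\lambda$ be any strict partition of the same size. Then $H_\lambda\subset\overline{H_\mu}$ if and only if $\lambda$ is separated and $\mu$ refines $\lambda$.
\end{corollary}

\begin{proof}
The partition $\mu$ is free, with every $e_j$ equal to $1$. We must find the vectors $a$ with $\sum_k a_k\ge3$ and $h_{\lambda,a}(1)\le2$. Let $T$ attain the minimum in \eqref{hla} for such a vector.

The set $T$ is not empty, because $\sum_k a_k\geq 3$. If $\lambda^T$ had two or more parts, we would have $h_{\lambda^T}(1)=3$. So $T=\{k\}$, and the block $\lambda^k$ has a single part. If that part were $1$, we would get $\sum_l a_l\le2$. Hence $h_{\lambda^T}(1)=2$, and $a_l=0$ for all $l\ne k$. Conversely, every vector supported on a single block with one part satisfies $h_{\lambda,a}(1)\le2$.

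A distribution as in Theorem \ref{thmB}(2) is therefore an assignment of each part of $\mu$ to a block of $\lambda$ with one part, with the correct column sums. All the column sums are positive, so every block of $\lambda$ has one part.
\end{proof}

\begin{example}
Let $\mu=(9,6,3)$. The strata contained in $\overline{H_\mu}$ are exactly those of
\[
(9,6,3),\quad(12,6),\quad(15,3),\quad(18).
\]
The strata of $(13,5)$ and $(14,4)$ are not contained in it. Yet their Hilbert functions lie between those of $(15,3)$ and $(12,6)$, and all four of these strata have dimension $22$.
\end{example}

\begin{remark}
Condition (1) of Theorem \ref{thmB} is not sufficient without a hypothesis on $\mu$. Take $\mu=(16,14,12,10,8)$. Complete intersections of type $(5,12)$ form a nonempty open subset of $H_\mu$, so $\dim H_\mu=20+54=74$. Take $\lambda=(17,16,14,13)$, the partition of $60$ general points on a quartic, so that $\dim H_\lambda=14+60=74$. Both partitions are connected, and condition (1) reads $h_\lambda\le h_\mu$, which holds. The two strata are distinct and have the same dimension, so there is no inclusion.
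\end{remark}

\section{Complexity}

In this section we encode a packing problem in Corollary \ref{lines}. We then pass from points to ternary forms.

\subsection{The incidence problem is NP-hard}

We use the following form of the \textsc{3-Partition} problem. The input consists of positive integers $p$, $B$ and $\alpha_1,\dots,\alpha_q$, with
\[
q=3p,\qquad B/4<\alpha_i<B/2,\qquad\sum_i\alpha_i=pB .
\]
The question is whether $\{1,\dots,q\}$ can be divided into $p$ sets, on each of which the $\alpha_i$ add up to $B$. This problem is NP-complete even when all numbers are written in unary \cite[Theorem 4.4]{GJ}.

The $\alpha_i$ may repeat and the $p$ targets are all equal, whereas we need distinct parts on both sides. The next lemma arranges this.

\begin{lemma}\label{packing}
From an instance of \textsc{3-Partition} written in unary, one can compute in polynomial time two strict partitions $\bar\lambda$ and $\bar\mu$ of the same polynomially bounded size, such that $\bar\mu$ refines $\bar\lambda$ if and only if the instance has a solution.
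\end{lemma}

\begin{proof}
Put $\sigma=q(q+1)/2$, $K=\sigma+1$ and $L=K(pB+1)$. The parts of $\bar\mu$ are the \emph{items} and the \emph{fillers}
\begin{align*}
A_i&=K\alpha_i+i &&(1\le i\le q),\\
f_{k,u}&=(p+k)L-u &&(1\le k\le p,\ 0\le u\le\sigma).
\end{align*}
The items are distinct modulo $K$, and their sum is $KpB+\sigma<L$. The fillers are distinct, and each is larger than $pL$. So $\bar\mu$ is strict.

The parts of $\bar\lambda$ are
\[
b_k=(p+k)L+KB\quad(1\le k\le p),\qquad b_0=|\bar\mu|-\sum_{k=1}^pb_k .
\]
A direct computation gives
\[
b_0=\sigma+\sigma\sum_{k=1}^p\Big((p+k)L-\frac{\sigma+1}{2}\Big)\ge\sigma p^2L\ge 3pL>b_p .
\]
So $\bar\lambda$ is strict too. All these numbers are bounded by a polynomial in $p$ and $B$.

Suppose that $J_1,\dots,J_p$ is a solution of the instance, and put $u_k=\sum_{i\in J_k}i\le\sigma$. The items indexed by $J_k$, together with the filler $f_{k,u_k}$, add up to $b_k$. The remaining fillers then add up to $b_0$. Hence $\bar\mu$ refines $\bar\lambda$.

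Conversely, suppose that $\bar\mu$ refines $\bar\lambda$, and consider the group with sum $b_k$ for some $k\ge1$. It contains a filler, since all the items together add up to less than $L$. It does not contain two, since
\[
2(p+1)L-2\sigma>2pL+KB\ge b_k .
\]
Let $f_{l,u}$ be its filler, and let $J_k$ index its items. Then
\[
\sum_{i\in J_k}A_i=(k-l)L+KB+u .
\]
The left side lies in $[0,L)$, and so does $KB+u$. Thus $l=k$, and
\[
K\sum_{i\in J_k}\alpha_i+\sum_{i\in J_k}i=KB+u .
\]
Both $\sum_{i\in J_k}i$ and $u$ lie in $[0,K)$, so $\sum_{i\in J_k}\alpha_i=B$. The sets $J_1,\dots,J_p$ are disjoint, and they exhaust $\{1,\dots,q\}$ because the $\alpha_i$ are positive with sum $pB$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmA}}]
Multiply all parts of $\bar\lambda$ and $\bar\mu$ by $3$, and call the resulting partitions $\lambda$ and $\mu$. They are separated, and all their parts are at least $3$. Their common size $n$ is polynomially bounded, so the values of $h_\lambda$ and $h_\mu$ in degrees $0,\dots,n$ can be listed in polynomial time. By Corollary \ref{lines} and Lemma \ref{packing}, we have $H_\lambda\subset\overline{H_\mu}$ if and only if the instance of \textsc{3-Partition} has a solution.
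\end{proof}

\begin{corollary}
The incidence problem restricted to pairs with $\mu$ free is NP-complete.
\end{corollary}

\begin{proof}
The partition $\mu$ constructed above is free, which gives hardness. By Theorem \ref{thmB}(2), an inclusion is certified by a distribution together with one subset $T$ for each row. Such a certificate can be checked in polynomial time.
\end{proof}

\begin{remark}
Unless $\mathrm{NP}=\mathrm{coNP}$, the failure of an inclusion cannot always be shown by a witness of polynomial size that is checked in polynomial time. This applies to any family of semicontinuity conditions extending those of \cite{Gu,DV} whose members can be specified and evaluated in time polynomial in $n$, even if the family has exponentially many members.
\end{remark}

\subsection{Ternary forms}

We identify ternary forms of degree $j$ with linear functionals $F$ on $S_j$. For $0\le t\le j$ put
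\[
\Ann(F)_t=\{G\in S_t\mid F(G\,S_{j-t})=0\},\qquad T_F(t)=\dim S_t/\Ann(F)_t .
\]
Then $T_F(t)=T_F(j-t)$. The variety $\Gor(T)\subset\PP(S_j^*)$ consists of the forms with $T_F=T$; it parametrizes the graded Artinian Gorenstein quotients of $S$ with Hilbert function $T$. The comparison with Hilbert schemes of points in the next proof follows Iarrobino and Kanev \cite[Chapter 5]{IK}.

\begin{corollary}
It is NP-hard to decide, given two Hilbert functions $T$ and $T'$ of ternary forms of the same degree, whether $\Gor(T)\subset\overline{\Gor(T')}$.
\end{corollary}

\begin{proof}
Let $j=2n+1$. For a strict partition $\lambda$ of $n$, set $T_\lambda(t)=h_\lambda(\min(t,j-t))$. By Theorem \ref{thmA} it suffices to show that
\begin{equation}\label{gor}
\Gor(T_\lambda)\subset\overline{\Gor(T_\mu)}\iff H_\lambda\subset\overline{H_\mu}.
\end{equation}

We use the theorems of Gotzmann \cite{Go78} in the following form. The map $Z\mapsto(I_Z)_n$ identifies $\Hilb^n(\PP^2)$ with the closed subset of the Grassmannian formed by the subspaces $W\subset S_n$ of codimension $n$ such that $S_1W$ has codimension at least $n$ in $S_{n+1}$. Moreover $W$ generates $I_Z$ in all degrees $\geq n$.

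Let $X\subset\PP(S_j^*)$ be the locally closed set of forms with $T_F(n)=n$. For $F\in X$ we also have $T_F(n+1)=n$, and $S_1\Ann(F)_n\subset\Ann(F)_{n+1}$. So $\Ann(F)_n=(I_Z)_n$ for a unique $Z$, and $F$ vanishes on $(I_Z)_j$. This defines a morphism $\rho\colon X\to\Hilb^n(\PP^2)$.

Conversely, if $F\neq0$ vanishes on $(I_Z)_j$, then $(I_Z)_n\subset\Ann(F)_n$, and equality is an open condition. Thus $X$ is identified with an open subset of the projective bundle with fibres $\PP((S/I_Z)_j^*)$. In particular $\rho$ is open. Its image contains every reduced $Z$: the points of $Z$ impose independent conditions in degrees $n$ and $n+1$, so a sum of nonzero evaluation functionals, one at each point, lies in $X$.

For $t\le n$, a form $G\in S_t$ lies in $\Ann(F)_t$ exactly when $G\,S_{n-t}\subset\Ann(F)_n$. Since $I_Z$ is saturated, this gives $\Ann(F)_t=(I_Z)_t$ for $Z=\rho(F)$. Hence $\Gor(T_\lambda)=\rho^{-1}(H_\lambda)$.

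Because $\rho$ is open, the closure of $\Gor(T_\mu)$ in $X$ is $\rho^{-1}(\overline{H_\mu})$. So the left side of \eqref{gor} says that $H_\lambda\cap\rho(X)\subset\overline{H_\mu}$. The set $H_\lambda\cap\rho(X)$ contains $H_\lambda^\circ$, which is dense in $H_\lambda$. This proves \eqref{gor}.
\end{proof}

\begin{thebibliography}{CHLSW}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[BH]{BH} J.~Brun and A.~Hirschowitz, \emph{Le probl\`eme de Brill--Noether pour les id\'eaux de $\PP^2$}, Ann. Sci. \'Ecole Norm. Sup. 20 (1987), 171--200.

\bibitem[Co]{Co} M.-A.~Coppo, \emph{Familles maximales de syst\`emes de points surabondants dans $\PP^2$}, Math. Ann. 291 (1991), 725--735.

\bibitem[CW]{CW} M.-A.~Coppo and C.~Walter, \emph{Composante centrale du lieu de Brill--Noether de $\Hilb(\PP^2)$}, in Lecture Notes in Pure and Appl. Math. 200, Dekker, 1998.

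\bibitem[CHLSW]{CHLSW} C.~Crowley, J.~Huh, M.~Larson, C.~Simpson and B.~Wang, \emph{The Bergman fan of a polymatroid}, arXiv:2207.08764.

\bibitem[Da]{Da} E.~D.~Davis, \emph{Complete intersections of codimension $2$ in $\PP^r$: the Bezout--Jacobi--Segre theorem revisited}, Rend. Sem. Mat. Univ. Politec. Torino 43 (1985), 333--353.

\bibitem[DV]{DV} K.~De Naeghel and M.~Van den Bergh, \emph{On incidence between strata of the Hilbert scheme of points on $\PP^2$}, Math. Z. 255 (2007); arXiv:math/0503731.

\bibitem[GJ]{GJ} M.~R.~Garey and D.~S.~Johnson, \emph{Computers and intractability}, Freeman, 1979.

\bibitem[Go78]{Go78} G.~Gotzmann, \emph{Eine Bedingung f\"ur die Flachheit und das Hilbertpolynom eines graduierten Ringes}, Math. Z. 158 (1978), 61--70.

\bibitem[Go88]{Go88} G.~Gotzmann, \emph{A stratification of the Hilbert scheme of points in the projective plane}, Math. Z. 199 (1988), 539--547.

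\bibitem[GP]{GP} L.~Gruson and C.~Peskine, \emph{Genre des courbes de l'espace projectif}, in Lecture Notes in Math. 687, Springer, 1978, 31--59.

\bibitem[Gu]{Gu} F.~Guerimand, \emph{Sur l'incidence des strates de Brill--Noether du sch\'ema de Hilbert des points du plan projectif}, Ph.D. thesis, Universit\'e de Nice, 2002.

\bibitem[HRW]{HRW} A.~Hirschowitz, O.~Rahavandrainy and C.~Walter, \emph{Quelques strates de Brill--Noether du sch\'ema de Hilbert de $\PP^2$}, C. R. Acad. Sci. Paris 319 (1994).

\bibitem[IK]{IK} A.~Iarrobino and V.~Kanev, \emph{Power sums, Gorenstein algebras, and determinantal loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem[MR]{MR} R.~Maggioni and A.~Ragusa, \emph{The Hilbert function of generic plane sections of curves of $\PP^3$}, Invent. Math. 91 (1988), 253--258.

\end{thebibliography}

\end{document}
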